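\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
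\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Entanglement principle without decay]{The entanglement principle for the fractional Laplacian without decay, and with decay in one cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_1,\dots,u_N$ vanish on an open set $\cO\subset\R^n$, together with a linear combination of $(-\Delta)^{s_1}u_1,\dots,(-\Delta)^{s_N}u_N$. The entanglement principle asserts that each $u_k$ is then zero. Earlier versions on $\R^n$ require fast decay in every direction. We prove that, if the orders and their differences are not integers, arbitrary tempered distributions $u_k$ must vanish on the convex hull of $\cO$, and in general on no larger open set. In Sobolev spaces the principle holds without any decay assumption if and only if this convex hull contains a line. For general $\cO$, nonresonant orders and rapidly decreasing $u_k$, we show that fast decay is needed only in one arbitrarily thin double cone. There the bound $O(e^{-A\sqrt{|x|}})$ for every $A$ suffices, and no single $A$ does. The proofs rest on a decomposition of solutions into one-sided plane waves.
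\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonzero function and a noninteger power of its Laplacian cannot vanish on the same nonempty open set. This \emph{unique continuation property} goes back to Riesz \cite{Riesz}. Ghosh, Salo and Uhlmann \cite{GSU20} proved it in every space $H^r(\R^n)$ for powers in $(0,1)$, and based their solution of the fractional Calder\'on problem on it. The property needs no decay at infinity and no condition on the open set. When several functions and several powers are coupled, both begin to matter, and this paper studies how.

\subsection{Entanglement principle and the convex hull}

Throughout, $\cO\subset\R^n$ is a nonempty open set, $0<s_1<\dots<s_N$ are nonintegers, and $b_1,\dots,b_N\in\C\setminus\{0\}$. We consider solutions of
\begin{equation}\label{eq:ent}
u_1=\dots=u_N=0\quad\text{and}\quad \sum_{k=1}^N b_k(-\Delta)^{s_k}u_k=0\qquad\text{in }\cO.
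\end{equation}
The \emph{entanglement principle} is the assertion that \eqref{eq:ent} forces $u_1=\dots=u_N=0$ in $\R^n$. Two terms whose orders differ by an integer can cancel identically, so one has to assume:
\begin{itemize}
\item[\textbf{(H)}] $s_k-s_j\notin\Z$ whenever $j\ne k$.
\end{itemize}

The principle was introduced by Feizmohammadi, Krupchyk and Uhlmann \cite{FKU24} on closed manifolds. Feizmohammadi and Lin \cite[Theorem 1.2]{FL24} proved it on $\R^n$, $n\ge2$, for distributions that decay like $e^{-c|x|^\gamma}$ with $\gamma>1$. In odd dimensions they also exclude half-integer differences of the orders. Parabolic and hyperbolic-space versions appear in \cite{LLY25,Lin26}.

The strongest Euclidean results we know of are due to Lin and Liu \cite{LL26}, who also allow variable coefficients. They lower the decay to $e^{-c\sqrt{|x|}}$, and further to $e^{-c\sqrt{|x|}/\log|x|}$. When $\cO$ is a ball, they show that these rates are sharp in their respective scales and that the half-integer restriction is necessary. They also prove the principle under (H) alone for compactly supported $u_k$, provided $\cO$ meets the unbounded component of the complement of the supports. All these results on $\R^n$ require fast decay in every direction, which leaves the following open.

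\begin{question}\label{q}
What does \eqref{eq:ent} imply when no decay is assumed? For which sets $\cO$ does the principle hold in that generality?
\end{question}

We answer this for all tempered distributions. For $u\in\cS'(\R^n)$, let $(-\Delta)^su$ denote any tempered distribution whose Fourier transform equals $|\xi|^{2s}\widehat u$ on $\R^n\setminus\{0\}$. It is determined up to a polynomial, and the usual definitions on $H^r$ and $L^p$ are particular choices. We require \eqref{eq:ent} for some choice.

\begin{theorem}[Entanglement principle without decay]\label{thm:hull}
Let $n\ge1$, assume \textup{(H)}, and let $\cC$ be the convex hull of $\cO$.
\begin{enumerate}[\rm(i)]
\item If $u_1,\dots,u_N\in\cS'(\R^n)$ satisfy \eqref{eq:ent}, then every $u_k$ vanishes in $\cC$.
\item If, moreover, $\cC$ contains a line with direction $e$, then $\supp\widehat{u_k}\subset e^\perp$. In particular $u_k\equiv0$ if $u_k\in H^r(\R^n)$ for some $r\in\R$, or $u_k\in L^p(\R^n)$ for some $1\le p<\infty$.
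\item Let $N\ge2$ and $y\notin\overline{\cC}$. Then \eqref{eq:ent} has a bounded smooth solution with $u_1(y)\ne0$. If $\cC$ contains no line, the solution can be chosen in $\cS(\R^n)$.
\end{enumerate}
Consequently, for $N\geq 2$, the principle holds in $H^r(\R^n)$ if and only if $\cC$ contains a line, and it holds in $\cS'(\R^n)$ if and only if $\cC=\R^n$.
\end{theorem}

\begin{remark}
The set $\cO$ need not be connected. If it consists of two small balls, the $u_k$ vanish on the whole channel between them. If it consists of balls of arbitrary radii centered at the points $\pm2^je$, $j\in\N$, the principle holds in every $H^r(\R^n)$. It fails, even in $\cS(\R^n)$, when $\cO$ is a circular cone of half-opening less than $\pi/2$. Half-integer differences of the orders play no role in Theorem~\ref{thm:hull}.
\end{remark}

\subsection{Entanglement principle with decay in a cone or a tube}

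If $\cC$ contains no line, some decay is needed. Our second result shows that fast decay in two opposite directions is enough. We localize the notion of decay used in \cite{FL24,LL26}.

\begin{definition}
Let $E\subset\R^n$ be open and let $W$ be a positive nonincreasing function. We write $u=O(W(|x|))$ in $E$ if there are $C,r>0$ such that
\[
|\langle u,\phi\rangle|\le C\,W(R)\|\phi\|_{H^r(\R^n)}\qquad\text{for all }R\ge1,\ \phi\in C_0^\infty(E\cap\{|x|>R\}).
\]
We call $u$ \emph{rapidly decreasing} if $u=O(|x|^{-M})$ in $\R^n$ for every $M>0$.
\end{definition}

Write $x=(x',x_n)$. A \emph{double cone} is the image under a rigid motion of $\{|x'|<\mu|x_n|\}$, and a \emph{tube} around a line is its $\mu$-neighborhood. In both cases $\mu>0$ is arbitrary. We also need the following nonresonance condition.
\begin{itemize}
\item[\textbf{(H$'$)}] Either $n$ is even, or $\cO$ is unbounded, or $s_k-s_j\notin\frac12\Z$ whenever $j\neq k$.
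\end{itemize}

\begin{theorem}[Directional decay]\label{thm:cone}
Let $n\ge2$, assume \textup{(H)} and \textup{(H$'$)}, and let $u_1,\dots,u_N\in\cS'(\R^n)$ be a rapidly decreasing solution of \eqref{eq:ent}.
\begin{enumerate}[\rm(i)]
\item If there is a double cone in which $u_k=O(e^{-A\sqrt{|x|}})$ for all $k$ and all $A>0$, then $u_1\equiv\dots\equiv u_N\equiv0$.
\item If for one index $j$ and some $c>0$ we have $u_j=O(e^{-c|x|})$ in a tube around a line that meets $\cO$, then $u_j\equiv0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness of the rate]\label{thm:sharp}
Let $n,N\ge2$ and let $\cO$ be bounded. For every double cone $V$ and every $A>0$, there is a solution of \eqref{eq:ent} consisting of nonzero Schwartz functions with $u_k=O(e^{-A\sqrt{|x|}})$ in $V$ for all $k$.
\end{theorem}

\begin{remark}
Some comments on the hypotheses are in order.
\begin{enumerate}[(i)]
\item Each part of Theorem~\ref{thm:cone} contains \cite[Theorem 1.2]{FL24}. Part (i) applies to decay $e^{-c|x|^\gamma}$ in the cone for any $\gamma>1/2$. It does not contain \cite[Theorem 1.3]{LL26}: by Theorem~\ref{thm:sharp}, the rate $e^{-c\sqrt{|x|}}$ of that theorem is insufficient in a cone.
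\item For bounded $\cO$, one half of the cone or of the tube is not enough. This follows from Theorem~\ref{thm:hull}(iii), applied to a circular cone that contains both that half and $\cO$.
\item For bounded $\cO$ and odd $n$, condition (H$'$) is necessary by \cite[Theorem 1.6(i)]{LL26}. Theorem~\ref{thm:cone} shows that this half-integer obstruction occurs for bounded sets only.
\item We do not know whether the rapid decrease outside the cone can be dropped in Theorem~\ref{thm:cone}(i), or whether the exponential rate in (ii) is optimal. We treat only the Euclidean Laplacian.
\end{enumerate}
\end{remark}

\subsection{Application to Runge approximation}

By duality, Theorem~\ref{thm:hull} shows that a single source in $\cO$ controls all $N$ fractional powers independently.

\begin{corollary}[Simultaneous approximation]\label{cor:runge}
Assume \textup{(H)}. Let $g_1,\dots,g_N\in L^2(\R^n)$ vanish outside $\cC$, and let $\eps>0$. There is $f\in C_0^\infty(\cO)$ with
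\[
\|(-\Delta)^{s_k}f-g_k\|_{L^2(\R^n\setminus\cO)}<\eps,\qquad k=1,\dots,N.
\]
For $N\ge2$, such approximation is possible for all $g_1,\dots,g_N\in L^2(\R^n)$ if and only if $\cC$ contains a line.
\end{corollary}

\subsection{Outline of the key ideas}\leavevmode

\smallskip\noindent\textbf{Step I.} We convert \eqref{eq:ent} into an identity for resolvents. This identity, and its proof through a moment problem, are due to Lin and Liu \cite[Section 2]{LL26}. We extend it to tempered distributions.

\smallskip\noindent\textbf{Step II.} We expand a regularization of $u_k$ in plane waves by the Radon inversion formula \cite{Hel11}, in the spirit of the translation representation of Lax and Phillips \cite{LP67}. Each point of $\cO$ splits every wave profile into a forward and a backward half, and the forward halves satisfy a one-dimensional relation. The splittings at two points differ by a compactly supported profile. Its Laplace transform is entire, so the orders separate and the difference is zero. This comparison replaces the decay assumption.

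\smallskip\noindent\textbf{Step III.} For rapidly decreasing solutions, all moments of the profiles vanish. As in \cite{FKU24,FL24,LL26}, this follows by separating the singularities produced by different orders. To use decay in a cone, we take Mellin transforms of the profiles. The part of $u_k$ outside the cone contributes a holomorphic function of the direction, and we bound it by continuing around a complex null direction. A Phragm\'en--Lindel\"of argument completes the proof.

\smallskip
Our counterexamples use one-sided fractional derivatives, as do the radial examples of \cite{LL26}. Building them from plane waves gives control of the direction.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the resolvent identity. Parts (i) and (ii) of Theorem~\ref{thm:hull} are proved in Section~\ref{sec:hull}, and Theorem~\ref{thm:cone} in Section~\ref{sec:cone}. The counterexamples are constructed in Section~\ref{sec:ex}, and Corollary~\ref{cor:runge} is proved in Section~\ref{sec:runge}.

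\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Fourier multipliers}
We write $\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$, $D=-i\nabla$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\cL f(\zeta)=\int_0^\infty e^{-\zeta t}f(t)\,dt$. Pairings are bilinear, complex powers are principal, and $B_a(x)$ is an open ball. The sphere $\Sph^0$ carries counting measure. We set
\[
c_k:=b_k\sin(\pi s_k)\ne0.
\]

Given $u_1,\dots,u_N\in\cS'(\R^n)$, fix $d\in\N$ such that
\[
|\langle\widehat{u_k},\varphi\rangle|\le C\max_{|\alpha|\le d}\sup_\xi\,\langle\xi\rangle^d|\p^\alpha\varphi(\xi)|,\qquad\varphi\in\cS(\R^n).
\]
By continuity, $\widehat{u_k}$ acts on all $C^d$ functions whose derivatives of order at most $d$ decrease rapidly. Let $\rho\in C_0^\infty(B_\eps(0))$ be a standard mollifier and let $m>d$ be an integer. Put
\begin{equation}\label{eq:v}
v_k:=(-\Delta)^m(\rho*u_k),\qquad \cO':=\{x:\dist(x,\R^n\setminus\cO)>\eps\}.
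\end{equation}
We always take $\eps$ so small that $\cO'\neq\emptyset$.

Let $X_M$ be the Banach space of $\Phi\in C^d(\R^n\setminus\{0\})$ for which $|\xi|^{|\alpha|}\langle\xi\rangle^{-M}\p^\alpha\Phi$ is bounded for all $|\alpha|\le d$. For such $\Phi$ the function $|\xi|^{2m}\Phi$ is $C^d$ on $\R^n$, and we define
\[
\Phi(D)v_k(x):=(2\pi)^{-n}\big\langle\widehat{u_k},|\xi|^{2m}\widehat\rho(\xi)\,e^{ix\cdot\xi}\,\Phi(\xi)\big\rangle .
\]
This is a smooth tempered function of $x$, whose Fourier transform is $\Phi\widehat{v_k}$ away from the origin. It has the usual meaning for multipliers of $\cS(\R^n)$. For fixed $x$ it is a bounded functional of $\Phi\in X_M$, so it commutes with integrals that converge in $X_M$. Note that, for $Y\in C^\infty(\Sph^{n-1})$ and $j\ge0$,
\begin{equation}\label{eq:growth}
\big\||\xi|^je^{it|\xi|}Y(\xi/|\xi|)\big\|_{X_{d+j}}\le C\langle t\rangle^d.
\end{equation}
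We shall also use finite speed of propagation: if $v=0$ in $B_a(x)$, then $\cos(t|D|)v(x)=0$ for $|t|<a$.

\subsection{The resolvent identity}

\begin{lemma}\label{lem:moments}
Let $e^{a\zeta}G\in L^1(0,\infty)$ for some $a>0$. If $\int_0^\infty\zeta^{2j}G(\zeta)\,d\zeta=0$ for all integers $j\ge0$, then $G=0$.
\end{lemma}

\begin{proof}
The cosine transform of $G$ is holomorphic in a strip about $\R$, and its Taylor series at $0$ vanishes.
\end{proof}

\begin{proposition}[cf.\ \cite{LL26}]\label{prop:res}
If $u_1,\dots,u_N\in\cS'(\R^n)$ satisfy \eqref{eq:ent}, then
\begin{equation}\label{eq:res}
u_1=\dots=u_N=0\quad\text{and}\quad H_\zeta:=\sum_{k=1}^Nc_k\zeta^{2s_k}(\zeta^2-\Delta)^{-1}u_k=0\quad\text{in }\cO,\ \text{for all }\zeta>0.
\end{equation}
\end{proposition}

\begin{proof}
The difference $(-\Delta)^m\rho*(-\Delta)^{s_k}u_k-|D|^{2s_k}v_k$ is a polynomial, and raising $m$ by one applies $-\Delta$ to it. So for large $m$ it is zero, and
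\begin{equation}\label{eq:powers}
\sum_kb_k|D|^{2s_k+2j}v_k=0\quad\text{in }\cO',\qquad j=0,1,\dots.
\end{equation}
Fix $B_a(x)\subset\cO'$ and put
\[
r_k(\zeta):=\zeta(\zeta^2-\Delta)^{-1}v_k(x)=\int_a^\infty e^{-\zeta t}\cos(t|D|)v_k(x)\,dt.
\]
By \eqref{eq:growth}, $|r_k(\zeta)|\le C(1+\zeta^{-d-1})e^{-a\zeta}$.

If $s=l+\alpha$ with $l\geq0$ an integer and $0<\alpha<1$, then
\[
|\xi|^{2s}=\frac{2\sin\pi\alpha}{\pi}\int_0^\infty\zeta^{2\alpha-1}\frac{|\xi|^{2l+2}}{\zeta^2+|\xi|^2}\,d\zeta .
\]
The fraction has norm $O(\min(1,\zeta^{-2}))$ in $X_{2l+2}$, so the integral converges in that space. The fraction also differs from $(-\zeta^2)^{l+1}/(\zeta^2+|\xi|^2)$ by a polynomial in $\xi$. Since $v_k=0$ near $x$, we obtain
\[
|D|^{2s}v_k(x)=-\frac{2\sin\pi s}{\pi}\int_0^\infty\zeta^{2s}r_k(\zeta)\,d\zeta.
\]
Thus \eqref{eq:powers} says that all even moments of $\sum_kc_k\zeta^{2s_k}r_k(\zeta)$ vanish. Lemma~\ref{lem:moments}, applied after multiplication by $\zeta^{2d+2}$, gives $\Delta^m(\rho*H_\zeta)=0$ in $\cO'$. As $\Delta H_\zeta=\zeta^2H_\zeta$ in $\cO$, it follows that $\rho*H_\zeta=0$ in $\cO'$. Now let $\eps\to0$.
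\end{proof}

\section{Entanglement principle without decay}\label{sec:hull}

Let $\cR\varphi(p,\theta)=\int_{x\cdot\theta=p}\varphi$ denote the Radon transform, a function on $\R\times\Sph^{n-1}$. We derive Theorem~\ref{thm:hull} from the following description of solutions. Its part (a) is the weak form of $v_k(x)=\int_{\Sph^{n-1}}\kappa_k(x\cdot\theta,\theta)\,d\theta$.

\begin{theorem}[Plane wave decomposition]\label{thm:plane}
Assume \textup{(H)}, and let $u_k\in\cS'(\R^n)$ satisfy \eqref{eq:res}. Define $v_k$ and $\cO'$ by \eqref{eq:v} with $m$ sufficiently large. Then there are $\kappa_k\in\cS'(\R\times\Sph^{n-1})$ such that:
\begin{enumerate}[\rm(a)]
\item $\langle v_k,\varphi\rangle=\langle\kappa_k,\cR\varphi\rangle$ for all $\varphi\in\cS(\R^n)$;
\item $\supp\kappa_k\subset\{(p,\theta):p\ge x\cdot\theta\text{ for all }x\in\cO'\}$;
\item the distributions $L_k(\zeta,\theta):=\int e^{-\zeta p}\kappa_k(p,\theta)\,dp$ on $\Sph^{n-1}$ satisfy
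\begin{equation}\label{eq:L}
\sum_{k=1}^Nc_k\zeta^{2s_k}L_k(\zeta,\theta)=0,\qquad\zeta>0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hull}\textup{(i), (ii)} via Theorem~\ref{thm:plane}]
By Proposition~\ref{prop:res}, \eqref{eq:res} holds. Let $\cC'$ be the convex hull of $\cO'$. If $y\in\cC'$, then $y\cdot\theta<\sup_{x\in\cO'}x\cdot\theta$ for every $\theta$. Hence $\cR\varphi$ and $\kappa_k$ have disjoint supports when $\varphi\in C_0^\infty(\cC')$, and $v_k=0$ in $\cC'$. So $\rho*u_k$ is polyharmonic, and therefore real analytic, in the connected set $\cC'$. It vanishes in $\cO'$, hence in $\cC'$. As $\eps\to0$ the sets $\cC'$ increase to $\cC$, and (i) follows.

Now $(\zeta^2-\Delta)H_\zeta=0$ in $\cC$, so $H_\zeta$ is real analytic there. Thus
\begin{equation}\label{eq:enlarge}
\text{\eqref{eq:res} remains valid with $\cO$ replaced by $\cC$.}
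\end{equation}
Make this replacement, and suppose that $\cC$ contains a line with direction $e$. Then $\cC$ and $\cO'$ are invariant under translation along $e$. By (b), $\kappa_k$ is supported in $\{\theta\cdot e=0\}$. If $\widehat\varphi\in C_0^\infty(\R^n\setminus e^\perp)$, the Fourier slice theorem shows that $\cR\varphi$ vanishes for $\theta$ near $e^\perp$, so $\langle v_k,\varphi\rangle=0$. Hence $|\xi|^{2m}\widehat\rho\,\widehat{u_k}$ is supported in $e^\perp$. Letting $\eps\to0$ gives $\supp\widehat{u_k}\subset e^\perp$.

If $u_k\in H^r$, then $\widehat{u_k}$ is a function, so $u_k=0$. In general $(e\cdot\nabla)^{d+1}u_k=0$, so $u_k$ is a polynomial along lines parallel to $e$. Such a function lies in $L^p$, $p<\infty$, only if it is zero.
\end{proof}

The rest of this section proves Theorem~\ref{thm:plane}.

\subsection{The plane wave density}
For $\psi\in\cS(\R\times\Sph^{n-1})$, define
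\[
\Phi_\psi(\lambda\theta):=\int_\R\big(e^{i\lambda p}\psi(p,\theta)+e^{-i\lambda p}\psi(p,-\theta)\big)\,dp\quad(\lambda>0),\qquad\langle K_k,\psi\rangle:=\Phi_\psi(D)v_k(0).
\]
The map $\psi\mapsto\Phi_\psi$ is continuous into $X_0$, so $K_k$ is a tempered distribution. It is invariant under $(p,\theta)\mapsto(-p,-\theta)$. Since $\Phi_{\cR\varphi}(\xi)=2\widehat\varphi(-\xi)$,
\begin{equation}\label{eq:inv}
\langle K_k,\cR\varphi\rangle=2\langle v_k,\varphi\rangle .
\end{equation}

Let $x\in\R^n$, and let $Y$ be a homogeneous harmonic polynomial of degree $l$. Put
\[
f_k(t):=\big(e^{it|D|}+(-1)^le^{-it|D|}\big)Y(D/|D|)v_k(x).
\]
This smooth function has the parity of $l$. By \eqref{eq:growth}, it and all its derivatives are $O(\langle t\rangle^d)$. Inserting $\psi=\eta(p-x\cdot\theta)Y(\theta)$ in the definition of $K_k$, we find
\begin{equation}\label{eq:Kf}
\big\langle K_k,\eta(p-x\cdot\theta)Y(\theta)\big\rangle=\int_\R\eta(t)f_k(t)\,dt,\qquad\eta\in\cS(\R).
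\end{equation}

\subsection{Analysis at one point}

\begin{lemma}\label{lem:one}
Let $m$ be sufficiently large, independently of $x$ and $Y$. If $B_a(x)\subset\cO'$, then $f_k=0$ on $(-a,a)$, and $\sum_kc_k\zeta^{2s_k}\cL f_k(\zeta)=0$ for all $\zeta>0$.
\end{lemma}

\begin{proof}
Start with any $m>d$. We have
\[
f_k^{(l)}(t)=2\cos(t|D|)Y(\nabla)v_k(x),
\]
which vanishes for $|t|<a$. So on $(-a,a)$ the function $f_k$ equals a polynomial $P_k$ of degree less than $l$ that has the parity of $l$. Integration by parts gives
\[
\cL(f_k-P_k)(\zeta)=\zeta^{-l}\cL f_k^{(l)}(\zeta)=2\zeta^{1-l}\,Y(\nabla)(\zeta^2-\Delta)^{-1}v_k(x).
\]
By \eqref{eq:res},
\begin{equation}\label{eq:fP}
\sum_kc_k\zeta^{2s_k}\cL(f_k-P_k)(\zeta)=0.
\end{equation}
Since $f_k=O(\langle t\rangle^d)$, this implies
\[
\sum_k\sum_{j\equiv l\ (\mathrm{mod}\ 2)}c_kP_k^{(j)}(0)\,\zeta^{2s_k-j-1}=O(\zeta^{2s_1-d-1})\qquad\text{as }\zeta\to0^+.
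\]
By (H), the exponents on the left are distinct. Therefore $\deg P_k\le d+2(s_N-s_1)$, a bound independent of $x$ and $Y$.

Now raise $m$ by an integer $m'$ with $2m'>d+2(s_N-s_1)$. This replaces $f_k$ by $(-\p_t^2)^{m'}f_k=(-\p_t^2)^{m'}(f_k-P_k)$. The new function vanishes on $(-a,a)$, and its Laplace transform is $(-\zeta^2)^{m'}\cL(f_k-P_k)$. The claim follows from \eqref{eq:fP}.
\end{proof}

\subsection{Comparison of two points}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $B_a(x)\subset\cO'$. Spherical harmonics span a dense subspace of $C^\infty(\Sph^{n-1})$. So Lemma~\ref{lem:one} and \eqref{eq:Kf} show that $K_k=0$ in the set $\{|p-x\cdot\theta|<a\}$.

Choose $\chi\in C^\infty(\R)$ with $\chi(t)=0$ for $t\le-a/2$ and $\chi(t)+\chi(-t)=1$. The distribution
\[
\kappa_k^x:=\chi(p-x\cdot\theta)K_k
\]
does not depend on the choice of $a$ and $\chi$, and it is supported in $\{p\ge x\cdot\theta\}$. By the symmetry of $K_k$,
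\begin{equation}\label{eq:split}
K_k(p,\theta)=\kappa_k^x(p,\theta)+\kappa_k^x(-p,-\theta).
\end{equation}
As $\cR\varphi$ has the same symmetry, \eqref{eq:inv} gives (a) for $\kappa_k^x$. By \eqref{eq:Kf},
\[
\langle\kappa_k^x,e^{-\zeta(p-x\cdot\theta)}Y\rangle=\cL f_k(\zeta).
\]
Hence Lemma~\ref{lem:one} gives \eqref{eq:L} for $\kappa_k^x$, after division by the smooth function $e^{\zeta x\cdot\theta}$.

It remains to prove that $\kappa_k^x$ is independent of $x\in\cO'$, since (b) then follows. Let $y\in\cO'$, and use the same $a$ and $\chi$ at both points. The function $\chi(p-x\cdot\theta)-\chi(p-y\cdot\theta)$ has compact support and is odd under $(p,\theta)\mapsto(-p,-\theta)$. So the same is true of $\kappa_k^x-\kappa_k^y$. For $Y$ of degree $l$, the functions
\[
Q_k(\zeta):=\langle\kappa_k^x-\kappa_k^y,e^{-\zeta p}Y(\theta)\rangle
\]
are therefore entire, with $Q_k(-\zeta)=(-1)^{l+1}Q_k(\zeta)$. Subtracting the identities \eqref{eq:L} for $x$ and $y$ gives
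\[
\sum_kc_k\zeta^{2s_k}Q_k(\zeta)=0,\qquad\zeta>0.
\]
Expand each $Q_k$ in its Taylor series. The resulting exponents $2s_k+j$, with $j\equiv l+1\pmod 2$, are distinct by (H). So every $Q_k$ is zero. The compactly supported distribution $\kappa_k^x-\kappa_k^y$ thus annihilates all products $p^jY(\theta)$, and it must vanish.
\end{proof}

\section{Entanglement principle with decay in a cone or a tube}\label{sec:cone}

Throughout this section the hypotheses of Theorem~\ref{thm:cone} are in force. We choose coordinates so that $0\in\cO$ and the $x_n$-axis is the axis of the tube, or is parallel to the axis of the cone. By \eqref{eq:enlarge} we may assume that $\cO$ is convex. Then $\cO'$ is unbounded whenever $\cO$ is.

Take $\eps$ small, so that $0\in\cO'$, and apply Theorem~\ref{thm:plane}. The functions $v_k$ are now in $\cS(\R^n)$. It suffices to show that the relevant $v_k$ vanish. Indeed, $\rho*u_k$ is then a polyharmonic Schwartz function, hence zero, and we let $\eps\to0$.

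In polar coordinates, the definition of $K_k$ becomes
\begin{equation}\label{eq:Ksmooth}
K_k(p,\theta)=(2\pi)^{-n}\int_\R e^{i\lambda p}|\lambda|^{n-1}\widehat{v_k}(\lambda\theta)\,d\lambda.
\end{equation}
So $\kappa_k=\mathbf 1_{\{p>0\}}K_k$ is bounded and smooth, it is supported in $\{p\ge a\}$ for some $a>0$, and
\begin{equation}\label{eq:vplane}
v_k(x)=\int_{\Sph^{n-1}}\kappa_k(x\cdot\theta,\theta)\,d\theta.
\end{equation}
If $\kappa_k$ is a Schwartz function, then \eqref{eq:split} and \eqref{eq:Ksmooth} give
\begin{equation}\label{eq:vL}
(2\pi)^{1-n}|\lambda|^{n-1}\widehat{v_k}(\lambda\theta)=L_k(i\lambda,\theta)+L_k(-i\lambda,-\theta).
\end{equation}

\subsection{Vanishing of the moments}

\begin{proposition}\label{prop:flat}
We have $\kappa_k\in\cS(\R\times\Sph^{n-1})$, and $\int p^j\kappa_k(p,\theta)\,dp=0$ for all $k$, all $\theta$ and all $j\ge0$.
\end{proposition}

\begin{proof}
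\emph{Odd dimension.} By \eqref{eq:Ksmooth}, $K_k$ is a Schwartz function, and so is $\kappa_k$. Hence
\[
L_k(\zeta,\theta)\sim\sum_jL_{k,j}(\theta)\zeta^j\qquad\text{as }\zeta\to0,
\]
where $L_{k,j}$ is $(-1)^j/j!$ times the $j$-th moment. If no difference $s_k-s_{k'}$, $k\neq k'$, lies in $\frac12\Z$, the exponents $2s_k+j$ are distinct, and \eqref{eq:L} gives $L_{k,j}=0$.

Otherwise $\cO'$ is unbounded, by (H$'$). Let $e$ be a limit point of $x/|x|$ as $x\to\infty$ in $\cO'$. By Theorem~\ref{thm:plane}(b), $\kappa_k(\cdot,\theta)=0$ when $\theta\cdot e>0$. On the hemisphere $\theta\cdot e<0$, formula \eqref{eq:vL} then shows that $L_{k,j}$ agrees with a polynomial in $\theta$ having the parity of $j$. By (H), an exponent $2s_k+j$ coincides with at most one other exponent $2s_{k'}+j'$, and in that case $j-j'$ is odd. So \eqref{eq:L} says that a single such polynomial vanishes on the hemisphere, or that a sum of an even and an odd one does. As $n\ge2$, this identity extends to the whole sphere by analyticity, and each polynomial vanishes there. Again $L_{k,j}=0$.

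\smallskip
\emph{Even dimension.} Let $Y$ be a spherical harmonic of degree $l$. The function
\[
\phi_k(\lambda):=(2\pi)^{-n}\lambda^{n-1}\int_{\Sph^{n-1}}\widehat{v_k}(\lambda\theta)Y(\theta)\,d\theta
\]
belongs to $\cS(\R)$ and has the parity of $l+1$. Write $\phi_k(\lambda)=\lambda\psi_k(\lambda^2)$ for even $l$, and $\phi_k(\lambda)=\psi_k(\lambda^2)$ for odd $l$. Then $\psi_k$ is smooth and rapidly decreasing on $[0,\infty)$. By \eqref{eq:Ksmooth},
\[
\int_{\Sph^{n-1}}L_k(\zeta,\theta)Y(\theta)\,d\theta=\int_\R\frac{\sgn(\lambda)\phi_k(\lambda)}{\zeta-i\lambda}\,d\lambda=\omega_l(\zeta)\int_0^\infty\frac{\psi_k(\tau)}{\zeta^2+\tau}\,d\tau,
\]
where $\omega_l=\zeta$ for even $l$ and $\omega_l=i$ for odd $l$.

Let $\psi_{k,j}$ be the Taylor coefficients of $\psi_k$ at $0$. Subtracting Taylor polynomials on $[0,1]$ gives an expansion
\[
\int_0^\infty\frac{\psi_k(\tau)}{z+\tau}\,d\tau\sim\sum_{j\ge0}\big(\beta_{k,j}-(-1)^j\psi_{k,j}\log z\big)z^j\qquad\text{as }z\to0^+.
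\]
The exponents $s_k+j$ are distinct, so \eqref{eq:L} forces $\psi_{k,j}=\beta_{k,j}=0$. As $Y$ is arbitrary, $\widehat{v_k}$ vanishes to infinite order at $0$. By \eqref{eq:Ksmooth}, $K_k$ and $\kappa_k$ are therefore Schwartz functions. Finally $\int L_kY\,d\theta=O(\zeta^\infty)$ for every $Y$, so all moments vanish.
\end{proof}

It follows that $L_k$ is smooth for $\re\zeta\ge0$, holomorphic for $\re\zeta>0$, and satisfies
\begin{equation}\label{eq:Lbound}
|L_k(\zeta,\theta)|\le C_M\min(|\zeta|,|\zeta|^{-1})^Me^{-a\re\zeta}\qquad\text{for every }M.
\end{equation}
Its derivatives satisfy the same bounds. Consequently
\[
w_k(\zeta\theta):=\zeta^{1-n}L_k(\zeta,\theta),\qquad\zeta>0,
\]
defines a Schwartz function on $\R^n$ that vanishes to infinite order at $0$ and is $O(e^{-a|\xi|})$.

\subsection{Restriction to the axis, and decay in a tube}

\begin{lemma}\label{lem:axis}
For every multi-index $\alpha$ in the variables $x'$ and every $\sigma>0$,
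\begin{equation}\label{eq:axis}
\int_0^\infty e^{-\sigma r}(\p^\alpha v_k)(\pm re_n)\,dr=\int_{\R^{n-1}}\eta^\alpha w_k(\eta,\pm\sigma)\,d\eta.
\end{equation}
If $v_k$ vanishes to infinite order on the $x_n$-axis, then $v_k\equiv0$.
\end{lemma}

\begin{proof}
Take the upper sign; the other case is the same. Differentiate \eqref{eq:vplane} and set $x=re_n$. Only directions with $\theta_n>0$ contribute, and the left side of \eqref{eq:axis} equals
\[
\int_{\theta_n>0}(\zeta\theta')^\alpha L_k(\zeta,\theta)\,\frac{d\theta}{\theta_n},\qquad\zeta=\frac{\sigma}{\theta_n}.
\]
The substitution $(\eta,\sigma)=\zeta\theta$, for which $d\eta=\zeta^{n-1}\theta_n^{-1}d\theta$, gives \eqref{eq:axis}.

If the left side vanishes for all $\alpha$, all moments of the exponentially decreasing function $w_k(\cdot,\pm\sigma)$ are zero. Then $w_k=0$, so $\kappa_k=0$ and $v_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}\textup{(ii)}]
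Let $\eps$ be smaller than the radius of the tube. Then $h(r):=(\p^\alpha v_j)(re_n)$ decays exponentially as $r\to\pm\infty$. By \eqref{eq:axis}, the function $\sigma\mapsto\int\eta^\alpha w_j(\eta,\sigma)\,d\eta$ equals
\[
\int_0^\infty e^{-\sigma r}h(r)\,dr\quad\text{for }\sigma>0,\qquad\int_{-\infty}^0e^{-\sigma r}h(r)\,dr\quad\text{for }\sigma<0.
\]
It is smooth across $\sigma=0$. Comparing one-sided derivatives there shows that all moments of $\sgn(r)h(r)$ vanish. The Fourier transform of this function is holomorphic in a strip, so $h=0$. Lemma~\ref{lem:axis} now gives $v_j\equiv0$.
\end{proof}

\subsection{An extension lemma}
Let $\cE$ be the vector space of holomorphic functions $F$ on $\{\re z<1\}$ with the following property: there is $C>0$ such that, for every $\delta>0$,
\begin{equation}\label{eq:E}
|F(z)|\le C_\delta\,e^{C|\im z|}(\delta x)^x,\qquad x:=2-\re z.
\end{equation}
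The next lemma is a quantitative case of the cross theorem of Bernstein and Siciak \cite{Sic69}. We include a proof because the growth rate must be preserved.

\begin{lemma}\label{lem:cross}
Let $\mathbb D$ be an open disc centered on the real axis, and let $I\subset\mathbb D$ be a compact real interval of positive length. Let $G(z,q)$ be holomorphic near $\{0\le\re z\le1\}\times\overline{\mathbb D}$, with $|G|\le Ce^{C|\im z|}$ on this set. Suppose that, for $q\in I$, the functions $G(\cdot,q)$ extend to elements of $\cE$ with uniform constants. Then $G(\cdot,q)$ extends to an element of $\cE$ for every $q\in\mathbb D$.
\end{lemma}

\begin{proof}
We may assume that $\mathbb D$ is the unit disc and $q\notin I$. For $J\ge2$, let $q_1,\dots,q_J$ be equally spaced in $I$, including its endpoints. Put
\[
B_J(\tau)=\prod_{j=1}^J\frac{\tau-q_j}{1-q_j\tau},\qquad\ell_J(h)=\sum_{j=1}^J\frac{B_J(q)\,h(q_j)}{(q-q_j)B_J'(q_j)}.
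\]
For $h$ holomorphic near $\overline{\mathbb D}$, the residue theorem gives
\[
h(q)-\ell_J(h)=\frac1{2\pi i}\oint_{|\tau|=1}\frac{B_J(q)h(\tau)}{(\tau-q)B_J(\tau)}\,d\tau.
\]
We have $|B_J|=1$ on the circle, and $|B_J(q)|\le e^{-cJ}$ for some $c>0$. Also
\[
|B_J'(q_j)|\ge2^{-J}(|I|/J)^{J-1}(j-1)!\,(J-j)!\ge e^{-CJ}.
\]
Hence, with constants depending on $q$,
\[
|h(q)-\ell_J(h)|\le Ce^{-cJ}\sup_{\mathbb D}|h|,\qquad|\ell_J(h)|\le e^{C_1J}\sup_I|h|.
\]

The function $F_J(z):=(\ell_{J+1}-\ell_J)(G(z,\cdot))$ belongs to $\cE$. For any $R>1$ it satisfies
\begin{align*}
|F_J(z)|&\le Ce^{-cJ}e^{C|\im z|}&&\text{on }\re z=1,\\
|F_J(z)|&\le C_\delta e^{C_1J}e^{C|\im z|}(\delta R)^R&&\text{on }\re z=2-R.
\end{align*}
Fix $\vartheta\in(0,1)$ with $\vartheta C_1-(1-\vartheta)c\le-c/2$. Given $z_0$ with $x_0:=2-\re z_0>1$, define $R$ by $x_0=1-\vartheta+\vartheta R$. On the two lines,
\[
e^{C|\im z|}\big|e^{(z-z_0)^2/R}\big|\le e^{C|\im z_0|+C_2R}.
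\]
The three lines theorem, applied to $F_J(z)e^{(z-z_0)^2/R}$, therefore gives
\[
|F_J(z_0)|\le C_\delta e^{-cJ/2}e^{C|\im z_0|+C_2R}(\delta R)^{\vartheta R}\le C'_\delta e^{-cJ/2}e^{C|\im z_0|}(C_3\delta x_0)^{x_0}.
\]
Here we used $R\le x_0/\vartheta$ and $\vartheta R=x_0-1+\vartheta$, and $C_3$ is independent of $\delta$. So the series $\ell_2(G(z,\cdot))+\sum_{J\ge2}F_J(z)$ converges locally uniformly to an element of $\cE$. For $0<\re z<1$ its sum is $G(z,q)$.
\end{proof}

\subsection{Decay in a cone}

\begin{proof}[Proof of Theorem~\ref{thm:cone}\textup{(i)}]
For some $\mu\in(0,1)$, and for all $\alpha$ and $A$, we have
\begin{equation}\label{eq:conedecay}
|\p^\alpha v_k(x)|\le C_{\alpha,A}\,e^{-A\sqrt{|x|}}\qquad\text{when }|x'|\le4\mu|x_n|.
\end{equation}

\smallskip\noindent\emph{Step 1: reduction to the plane.} Let $D'=-i\nabla_{x'}$. For $y\in\R^2$ put
\[
U_k(y):=\sum_\pm\big(\cos(y_1|D'|)v_k\big)(0,\pm y_2).
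\]
This function is even in each variable, and
\[
\widehat{U_k}(\lambda,\sigma)=\tfrac12(2\pi)^{2-n}|\lambda|^{n-2}\sum_\pm\int_{\Sph^{n-2}}\widehat{v_k}(\lambda\omega,\pm\sigma)\,d\omega.
\]
The derivatives $\p_\lambda^i\p_\sigma^j\widehat{U_k}$ with $i,j\le1$ lie in $L^2$, so $U_k\in L^1(\R^2)$. When $|y_1|\le2\mu|y_2|$, finite speed of propagation in $x'$ lets us cut $v_k$ off to the cone in \eqref{eq:conedecay}. Sobolev embedding then gives
\begin{equation}\label{eq:Udecay}
|\p^\beta U_k(y)|\le C_{\beta,A}\,e^{-A\sqrt{|y|}}\qquad\text{when }|y_1|\le2\mu|y_2|,
\end{equation}
for all $\beta$ and $A$.

For real $t$, write $e^q=1+t^2$ and define
\[
\Lambda_k(\zeta,t):=2\pi e^{(1-n)q/2}\sum_\pm\int_{\Sph^{n-2}}L_k\big(e^{q/2}\zeta,e^{-q/2}(\omega,\pm t)\big)\,d\omega,\qquad\re\zeta\ge0.
\]
By \eqref{eq:Lbound}, its Mellin transform is entire in $z$, and we may rotate the contour:
\begin{equation}\label{eq:nu}
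\nu_k(z,t):=\int_0^\infty\zeta^{z-1}\Lambda_k(\zeta,t)\,d\zeta=e^{\pm i\pi z/2}\int_0^\infty\lambda^{z-1}\Lambda_k(\pm i\lambda,t)\,d\lambda.
\end{equation}
By \eqref{eq:vL}, $2\lambda\widehat{U_k}(\lambda,\lambda t)=\Lambda_k(i\lambda,t)+\Lambda_k(-i\lambda,t)$ for $\lambda>0$. Therefore
\begin{equation}\label{eq:nuU}
\cos(\pi z/2)\,\nu_k(z,t)=\int_0^\infty\lambda^z\widehat{U_k}(\lambda,\lambda t)\,d\lambda.
\end{equation}
With $z_k:=z+2s_k$, the relation \eqref{eq:L} becomes
\begin{equation}\label{eq:nurel}
\sum_kc_ke^{s_kq}\nu_k(z_k,t)=0.
\end{equation}

\smallskip\noindent\emph{Step 2: the parts inside and outside the cone.} Choose a smooth cutoff $\chi$ with bounded derivatives, even in each variable, such that
\[
\chi=1\text{ on }\{|y_1|\le\mu|y_2|\}\cup\{|y|\le1\},\qquad\supp\chi\subset\{|y_1|\le2\mu|y_2|\}\cup\{|y|\le2\}.
\]
Let $U_k^0=\chi U_k$ and $U_k^\infty=(1-\chi)U_k$. For $\re z>-1$ and $|t|<\mu$, let $\cM_k^0(z,t)$ and $\cM_k^\infty(z,t)$ be the corresponding parts of the integral in \eqref{eq:nuU}.

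We first treat $\cM_k^0$. Put $\phi(\lambda)=\widehat{U_k^0}(\lambda,\lambda t)$. From \eqref{eq:Udecay} and
\[
\int_{\R^2}|y|^Je^{-A\sqrt{|y|}}dy=4\pi(2J+3)!\,A^{-2J-4}
\]
we obtain, uniformly in $t$,
\[
|\phi^{(J)}(\lambda)|\le C_{M,\delta}(\delta J^2)^J\langle\lambda\rangle^{-M}\qquad\text{for all }J\ge1,\ M>0,\ \delta>0.
\]
Integration by parts continues $\cM_k^0$ meromorphically:
\[
\cM_k^0(z,t)=\frac{(-1)^J}{(z+1)\cdots(z+J)}\int_0^\infty\lambda^{z+J}\phi^{(J)}(\lambda)\,d\lambda.
\]
For $\re z\le1+2s_N$, let $J$ be the least positive integer with $\re z+J\ge0$. Then
\[
\frac{|\sin\pi z|}{|(z+1)\cdots(z+J)|}\le\frac{C^Je^{\pi|\im z|}}{J!},
\]
because the sine compensates the last two factors of the denominator. It follows that
\begin{equation}\label{eq:near}
z\mapsto\sin(\pi z_k)\cM_k^0(z_k,t)\quad\text{belongs to }\cE,\text{ uniformly for }|t|<\mu.
\end{equation}

We turn to $\cM_k^\infty$. On $\supp U_k^\infty$ we have $|y_2|\le|y_1|/\mu$, and $|y_1|$ is bounded below. Insert a factor $e^{-\delta\lambda}$ in the integral, use Fubini's theorem and the evenness of $U_k^\infty$, and let $\delta\to0$. This gives
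\[
\cM_k^\infty(z,t)=-\Gamma(z+1)\sin(\pi z/2)\int_{\R^2}U_k^\infty(y)\,|y_1|^{-z-1}\Big(1+\frac{ty_2}{y_1}\Big)^{-z-1}dy.
\]
The right side is holomorphic for $\re z>-1$ and $t\in\C\setminus\{t\in\R:|t|\ge\mu\}$, and it is even in $t$. It is thus a holomorphic function of $t^2\in\C\setminus[\mu^2,\infty)$. In terms of $q$, it is holomorphic and $2\pi i$-periodic in the half-plane
\[
\re q<q_0:=\log(1+\mu^2).
\]
It is $O(e^{C|\im z|})$, locally uniformly in $q$ and in $\re z>-1$.

\smallskip\noindent\emph{Step 3: separation of the orders.} Put $\Pi(z)=\prod_j\sin(\pi z_j)\cos(\pi z_j/2)$ and
\[
g_k^\sharp(z,q):=\frac{c_k\Pi(z)}{\cos(\pi z_k/2)}\,\cM_k^\sharp(z_k,t)\quad(\sharp=0,\infty),\qquad G(z,q):=\sum_ke^{s_kq}g_k^\infty(z,q).
\]
Let $I=[0,q_0/2]$, which corresponds to an interval $0\le t\le t_0$ with $0<t_0<\mu$. For $q\in I$, \eqref{eq:nuU} and \eqref{eq:nurel} give
\[
G(z,q)=-\sum_ke^{s_kq}g_k^0(z,q).
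\]
By \eqref{eq:near}, this lies in $\cE$ uniformly in $q\in I$.

Choose a disc $\mathbb D$, centered on the real axis, that is relatively compact in $\{\re q<q_0\}$ and contains $I+2\pi il$ for $0\le l<N$. By Lemma~\ref{lem:cross}, the functions
\[
G(\cdot,q+2\pi il)=\sum_ke^{2\pi ils_k}e^{s_kq}g_k^\infty(\cdot,q),\qquad q\in I,\quad 0\le l<N,
\]
extend to elements of $\cE$. The numbers $e^{2\pi is_k}$ are distinct by (H). Inverting the Vandermonde matrix shows that each $g_k^\infty(\cdot,q)$ extends to an element of $\cE$. Hence
\[
c_k\Pi(z)\nu_k(z_k,t)=g_k^0(z,q)+g_k^\infty(z,q)\quad\text{belongs to }\cE,\qquad0\le t\le t_0.
\]
The function $\Pi$ is periodic with real zeros, and $|\Pi|$ is bounded below outside small disjoint discs around them. By the maximum principle, $\nu_k(z_k,t)$ itself satisfies \eqref{eq:E} for $\re z\le0$.

\smallskip\noindent\emph{Step 4: uniqueness.} Fix $t\in[0,t_0]$ and consider
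\[
\Psi(z):=\frac{\nu_k(2s_k-z,t)}{\Gamma(z+1)},\qquad\re z\ge0.
\]
Stirling's formula gives $|\Gamma(z+1)|\ge c(1+\re z)^{\re z}e^{-\re z-\pi|\im z|/2}$. By Step 3, $\Psi$ is of exponential type and decays faster than any exponential on the positive real axis. By \eqref{eq:nu}, $|\nu_k(2s_k-z,t)|\le Ce^{-\pi|\im z|/2}$ on the imaginary axis, so $\Psi$ is bounded there.

For any $M>0$, apply the Phragm\'en--Lindel\"of principle to $e^{Mz}\Psi(z)$, first in the two quadrants and then in the half-plane. This gives $|e^{Mz}\Psi(z)|\le\sup_{i\R}|\Psi|$. Letting $M\to\infty$, we find $\Psi=0$.

Hence $\Lambda_k(\cdot,t)=0$ for $0\le t\le t_0$. In terms of $w_k$, this says
\[
\sum_\pm\int_{\Sph^{n-2}}w_k(\lambda\omega,\pm\sigma)\,d\omega=0\qquad\text{whenever }0<\sigma\le t_0\lambda.
\]
Let $h(r)=v_k(re_n)+v_k(-re_n)$. By \eqref{eq:axis} and the infinite-order vanishing of $w_k$ at $0$,
\[
\cL h(\sigma)=\sum_\pm\int_{|\eta|<\sigma/t_0}w_k(\eta,\pm\sigma)\,d\eta=O(\sigma^\infty)\qquad\text{as }\sigma\to0^+.
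\]
So all moments of $h$ on $(0,\infty)$ vanish. Since $h(r)=O(e^{-\sqrt r})$, Lemma~\ref{lem:moments} applies to $\zeta h(\zeta^2)$ and gives $h=0$. Thus $v_k$ is odd along the $x_n$-axis.

For any multi-index $\alpha$, the same argument applies to the functions $\p^\alpha v_k$. Their transforms are $(\zeta\theta)^\alpha L_k(\zeta,\theta)$, which again satisfy \eqref{eq:L} and \eqref{eq:Lbound}. So the function $r\mapsto\p^\alpha v_k(re_n)$ and its derivative are both odd, and it must vanish. Lemma~\ref{lem:axis} gives $v_k\equiv0$.
\end{proof}

\section{Counterexamples}\label{sec:ex}

Let $N\ge2$, and fix nonzero numbers $\gamma_k$ with $\sum_kc_k\gamma_k=0$.

\begin{lemma}\label{lem:ex}
Let $p_0\in\R$. Let $F(\zeta,\theta)$ be continuous for $\re\zeta\ge0$ and holomorphic for $\re\zeta>0$, with
\[
|F(\zeta,\theta)|\le C_M\min(|\zeta|,|\zeta|^{-1})^Me^{-p_0\re\zeta}\qquad\text{for every }M.
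\]
Assume that $F(i\lambda,\theta)\in\cS(\R\times\Sph^{n-1})$ and that $F=0$ for $\theta$ outside a set $\Theta\subset\Sph^{n-1}$. Put
\[
\phi_k(p,\theta):=\gamma_k\int_\R e^{i\lambda p}(i\lambda)^{-2s_k}F(i\lambda,\theta)\,d\lambda,\qquad u_k(x):=\int_{\Sph^{n-1}}\phi_k(x\cdot\theta,\theta)\,d\theta.
\]
Then $u_k\in\cS(\R^n)$, and \eqref{eq:ent} holds on any open set $\cO$ on which $x\cdot\theta\le p_0$ for all $\theta\in\Theta$. For fixed $\theta_0$, the bounded smooth functions $\phi_k(x\cdot\theta_0,\theta_0)$ solve \eqref{eq:ent} on $\{x\cdot\theta_0<p_0\}$.
\end{lemma}

\begin{proof}
The Fourier transform of $u_k$ is smooth in polar coordinates, rapidly decreasing, and flat at $0$. So $u_k\in\cS(\R^n)$. Shifting the contour to the right shows that $\phi_k$ and $\phi:=\int e^{i\lambda p}F(i\lambda,\theta)\,d\lambda$ vanish for $p\le p_0$.

On the plane wave $e^{i\lambda x\cdot\theta}$, the operator $(-\Delta)^{s_k}$ acts as multiplication by $|\lambda|^{2s_k}$. Moreover
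\[
\sum_kb_k\gamma_k|\lambda|^{2s_k}(i\lambda)^{-2s_k}=\sum_kb_k\gamma_k\big(\cos\pi s_k-i\sgn(\lambda)\sin\pi s_k\big)=\sum_kb_k\gamma_k\cos\pi s_k.
\]
Hence $\sum_kb_k(-\Delta)^{s_k}[\phi_k(x\cdot\theta,\theta)]$ is a constant multiple of $\phi(x\cdot\theta,\theta)$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}\textup{(iii)}]
Let $h(\theta)=\sup_{x\in\cC}x\cdot\theta$ for $\theta\in\R^n$. Choose a unit vector $\theta_0$ and a number $p_0$ with $h(\theta_0)<p_0<y\cdot\theta_0$. Take
\[
F(\zeta,\theta)=\chi(\theta)\exp\big(-p_0\zeta-(R\zeta)^{1/2}-(R\zeta)^{-1/2}\big),
\]
where $R>0$ and $\chi\ge0$ is smooth with $\chi(\theta_0)=1$. Then
\[
\phi_1(p,\theta)=\chi(\theta)R^{2s_1-1}\varphi\big((p-p_0)/R\big)
\]
for a fixed nonzero $\varphi\in\cS(\R)$ supported in $[0,\infty)$. Choose $R$ so that $\phi_1(y\cdot\theta_0,\theta_0)\ne0$. The last assertion of Lemma~\ref{lem:ex} gives the bounded solution.

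Now suppose that $\cC$ contains no line. Then the convex cone $\{h<\infty\}$ has nonempty interior. Otherwise it would lie in a hyperplane $e^\perp$, and $\overline\cC$ would be invariant under translation along $e$. Adding to $\theta_0$ a small multiple of an interior point, and using that $h$ is sublinear, we may assume that $\theta_0$ is itself an interior point. Then $h$ is continuous near $\theta_0$, so $h<p_0$ on $\supp\chi$ if this support is small. Shrinking it further ensures $u_1(y)\ne0$. Lemma~\ref{lem:ex} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $V=\{|x'|<\mu|x_n|\}$ and $\cO\subset B_{p_0}(0)$. For $B>0$, let $E(z)=\exp(-B/z-z^{-1/2})$. On the closed right half-plane $|E(z)|\le e^{-c|z|^{-1/2}}$. On the imaginary axis $E$ is smooth, flat at $0$, and has bounded derivatives. So Lemma~\ref{lem:ex} applies to
\[
F(\zeta,\theta)=\zeta^{n-1}e^{-p_0\zeta-\sqrt\zeta}E(\zeta\theta_1)\,\mathbf 1_{\{\theta_1>0\}}.
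\]
It yields the Schwartz solution $u_k=2\gamma_k\re(i^{n-1}T_k)$, where
\[
T_k(x)=\int_{\xi_1>0}e^{ix\cdot\xi}Z^{-2s_k}e^{-p_0Z-\sqrt Z}E(i\xi_1)\,d\xi,\qquad Z=i\sqrt{\xi\cdot\xi}.
\]
Clearly $\widehat{u_k}\ne0$.

Let $x\in V$ and put $\omega=\sgn(x_n)e_n-e_1/(2\mu)$. Then $x\cdot\omega\ge|x_n|/2\ge c|x|$ and $\omega_1<0$. In the integrand, replace $\xi$ by $\xi+\tau\xi_1\omega$ and insert the Jacobian $1+\tau\omega_1$. For small real $\tau$ this does not change the integral.

Next let $\tau$ be complex, with $|\tau|\le\delta$ and $\im\tau\ge0$, where $\delta$ is small. Then $\big|Z-i|\xi|\big|\le|\xi|/2$ and $|\p_\tau Z|\le C\xi_1$. As $Z$ is purely imaginary for real $\tau$, we have $|\re Z|\le C\xi_1\im\tau$. The argument $i\xi_1(1+\tau\omega_1)$ of $E$ has modulus comparable to $\xi_1$ and real part $|\omega_1|\xi_1\im\tau$. So, for large $|x|$, the new integrand is bounded by
\[
C\xi_1^{-2s_k}\exp\big(-c\,\xi_1^{-1/2}-c|\xi|^{1/2}\big)\,\exp\big(-c\,(\im\tau)(\xi_1|x|+B/\xi_1)\big),
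\]
where $c$ and $\delta$ do not depend on $B$.

The integral is therefore continuous on the closed half-disc, holomorphic in its interior, and constant on its diameter. Hence it is constant. Taking $\tau=i\delta$ and using $\xi_1|x|+B/\xi_1\ge2\sqrt{B|x|}$, we obtain
\[
|u_k(x)|\le Ce^{-2c\delta\sqrt{B|x|}},\qquad x\in V.
\]
It remains to choose $B$ with $c\delta\sqrt B\ge A$.
\end{proof}

\section{Proof of the Runge approximation}\label{sec:runge}

\begin{proof}[Proof of Corollary~\ref{cor:runge}]
Consider the subspace of $L^2(\R^n\setminus\cO)^N$ formed by the tuples $((-\Delta)^{s_k}f)_{k=1}^N$ with $f\in C_0^\infty(\cO)$. Extend elements of $L^2(\R^n\setminus\cO)$ by zero to $\cO$. A tuple $(u_k)$ then annihilates this subspace exactly when it solves \eqref{eq:ent} with all $b_k=1$.

By Theorem~\ref{thm:hull}(i), such a tuple vanishes in $\cC$, so it also annihilates $(g_k)$. The Hahn--Banach theorem gives the first claim. For $N\ge2$, parts (ii) and (iii) of Theorem~\ref{thm:hull} show that the annihilator is trivial if and only if $\cC$ contains a line. This is the second claim.
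\end{proof}

\end{document}
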